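\documentclass[onecolumn,aps,pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{The loop expansion of the Bethe $M$-layer: exact Feynman rules and error bounds at all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bethe $M$-layer construction yields a $1/M$ expansion around the Bethe approximation in terms of fat diagrams. So far the weight of a diagram has been used at leading order, or with a one-loop correction, and the truncation error has not been controlled. We give the exact Feynman rules at every order for any observable. They contain two families of model-independent contact vertices, one for sites and one for bonds.

For bond percolation and the Ising ferromagnet on $\mathbb Z^D$, $D\ge2$, we prove that the resulting series is asymptotic to the quenched correlation functions in the whole Bethe high-temperature phase. The remainder is bounded in terms of an explicit Ginzburg parameter. The main tool is an inequality, valid on every graph of bounded degree, that bounds the error of the truncated loop expansion by the diagrams of the next order.

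We then determine the leading singularity of every order. For percolation in $D=2,3$ it is the one predicted by the original rules, and our bounds reach the scale of the critical window. For the Ising model in $D=2$ it is that of pure $\phi^4$ theory, because the contact vertices exactly cancel a random-mass vertex. The coupling constant differs from the value previously obtained at one loop.
\end{abstract}
\maketitle

\section{Introduction}

The Bethe approximation is exact on trees, and much work has gone into correcting it for loops \cite{MR,PS,CC}. On a finite-dimensional lattice these corrections come with no small parameter. The $M$-layer construction supplies one. The lattice is replaced by a random $M$-fold cover \cite{Vontobel}, which has the same connectivity and becomes locally tree-like as $M\to\infty$.

Altieri \emph{et al.} \cite{Altieri} organized the $1/M$ corrections as a sum over fat diagrams. Their main result is a set of Feynman rules for the most singular part of each order near the Bethe critical point. A connected diagram with $n$ external points and $L$ loops contributes its line-connected observable times $M^{-(L+n-1)}$. The rules have since been applied to random fields, Anderson localization and spin glasses \cite{RFIM,Anderson,SG}. Their derivation leaves three points open. The weight has corrections when a diagram occupies a site of the original lattice more than once, and these were assumed to be harmless. The series was not shown to approximate the observable. The selection of the singular terms is heuristic.

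The closest later works are two one-loop calculations. Reference \cite{Perc} recovers the $\epsilon$-expansion of percolation. Reference \cite{Ising} shows that multiple occupancy cannot be neglected for the Ising model, and recovers the one-loop diagrams of $\phi^4$ theory by including it. Neither controls the remainder.

On the rigorous side, expected subgraph counts in random covers are classical \cite{Nica,LP,HP}, and corrections to the annealed partition function of covers of a finite graph are studied in \cite{Mori}. Cluster expansions around belief propagation converge when loop weights decay fast enough \cite{Midha}. Critical limit theorems exist for the Ising model on random regular graphs \cite{Sly} and for epidemics in the fully connected analogue of the construction \cite{LZ}. Diagrammatic inequalities have been used to show that perturbation theory is asymptotic in $\phi^4$ field theory \cite{BFS,BF}. We know of no error bound for the fat-diagram series on an infinite lattice.

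Here we address the three points at all orders. We obtain the exact rules for any observable (Theorem \ref{T2}). For percolation and the Ising model we bound the remainder, on an arbitrary graph (Theorem \ref{T1}) and on the $M$-layer of $\mathbb Z^D$ (Theorem \ref{T3}). In low dimension we identify the leading singularity of every order, including all constants except a finite Ising mass shift, which is given by a convergent sum (Theorems \ref{T4} and \ref{T5}).

Section \ref{sec:layer} fixes the setting and treats a single line as an example. Section \ref{sec:loop} develops the expansion, first on a fixed graph, then on the $M$-lattice, and finally near the critical point. Section \ref{sec:concl} summarizes the results and their limits. The appendices contain the estimates on walks, weights and diagrams.

\section{The Bethe $M$-layer}\label{sec:layer}

Let $\bbG$ be a simple graph with degrees at most $c$, where $c\ge3$. A factor graph is treated as a bipartite graph. The $M$-layer $\bbG_M$ has vertices $(x,\alpha)$, with $x\in\bbG$ and $1\le\alpha\le M$. Above each edge of $\bbG$ it has an independent uniform perfect matching. The average over these matchings is $\langle\cdot\rangle_{rew}$.

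Our graphs carry $n$ marks $u_1,\dots,u_n$, which are vertices and may coincide. Subgraphs always contain the marks. A \emph{fat diagram} is a finite graph $H$ in which every component has a mark and every unmarked vertex has degree at least two. Its \emph{nodes} are the marked vertices and the vertices of degree at least three. They divide $H$ into \emph{lines}. We write $|H|$ for the number of edges and define the \emph{order}
\begin{equation}
r(H)=|H|-|V(H)|+n .
\end{equation}
A connected diagram with $L$ loops has order $L+n-1$. A diagram of order $r$ has at most $r$ independent loops. It also has at most $3r$ lines, because its unmarked nodes have degree at least three.

An \emph{observable} $A$ is a function of marked graphs that is unchanged when an unmarked leaf or an unmarked component is removed. For a general model, $A$ is evaluated on a subgraph after the missing bonds have been replaced by Bethe trees \cite{Altieri}, and it may depend on the projection onto $\bbG$. M\"obius inversion defines the line-connected observable through
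\begin{equation}\label{lc}
A(\cG)=\sum_{H\subseteq\cG}A_{lc}(H),
\end{equation}
where $\cG$ is any finite graph and $H$ runs over fat diagrams. As shown in \cite{Altieri}, $A_{lc}(H)$ is the sum of $A$ over all ways of deleting lines of $H$, with a factor $-1$ per deleted line. We study the quenched average
\begin{equation}
\bar A(x_1,\dots,x_n)=M^{-n}\sum_{\alpha_1,\dots,\alpha_n}\big\langle A(\bbG_M)\big\rangle_{rew},\qquad u_i=(x_i,\alpha_i).
\end{equation}

Error bounds will be proved for two models.
\begin{itemize}
\item \emph{Percolation.} Each bond is open with probability $t$, and $A$ is the probability that the $n\ge2$ marks lie in one cluster.
\item \emph{Ising ferromagnet in zero field}, with $t=\tanh\beta$. Each mark has a replica index $a_i$, each index occurs an even number of times, and
$A=\prod_a\langle\prod_{i:a_i=a}\sigma_{u_i}\rangle$.
\end{itemize}
Attached trees have no effect in either model. On an infinite graph, $A$ is the monotone limit along finite subgraphs. The distance from the Bethe critical point is
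\begin{equation}
\tau=1-(c-1)t\in(0,1).
\end{equation}
The constants $C$ and $\delta>0$, and those implicit in $O(\cdot)$, may depend on $c$, $n$ and the order of the expansion. They do not depend on $M$, $\tau$, the graph or the positions $x_i$. We write $(m)_j=m(m-1)\cdots(m-j+1)$.

\subsection{Example: the weight of a single line}

A path in $\bbG_M$ projects onto a non-backtracking walk in $\bbG$, and its leading weight is $1/M$. Two visits to the same site must use different layers, which costs a factor $1-1/M$. A second passage over a bond draws from $M-1$ remaining links, which gives a factor $(1-1/M)^{-1}$. The weight is therefore
\begin{equation}
M^{-1}\big[1-(Q-Q')/M+\cdots\big],
\end{equation}
where $Q$ and $Q'$ count the pairs of vertices and the pairs of edges with the same projection. Near the critical point the walks are long and $Q-Q'$ is large. The self-avoiding walk is an extreme case. Its $A_{lc}$ vanishes on every diagram with a loop, so its entire interaction comes from these factors.

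\section{The Bethe $M$-layer loop expansion}\label{sec:loop}

\subsection{The graph-theoretical expansion and its remainder}

Equation (\ref{lc}) gives no direct estimate of its own tail, because diagrams of high order are very numerous and their signs vary. We show that the tail is nevertheless controlled by the first omitted order.

Call $H$ \emph{essential} if it is connected and each of its edges lies on a self-avoiding path between two distinct marked vertices. If there are at least two marked vertices, this means that $H$ becomes 2-connected when one new vertex is joined to all of them. Define
\begin{equation}
\begin{aligned}
\text{percolation:}&& \omega(H)&=t^{|H|}\,\mathbf 1[H\text{ essential}], & \Lambda&=1,\\
\text{Ising:}&& \omega(H)&=\textstyle\sum_\eta t^{2|H|-|\eta|}, & \Lambda&=\tau^{-n}.
\end{aligned}
\end{equation}
Here $\eta$ runs over the unions of lines of $H$ in which at most two unmarked vertices have odd degree.

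\begin{theorem}\label{T1}
Let $\cG$ be a finite marked graph with degrees at most $c$, and let $K\ge n$. For both models, $|A_{lc}(H)|\le C\omega(H)$ whenever $r(H)\le K$, and
\begin{equation}\label{env}
\Big|A(\cG)-\sum_{H\subseteq\cG,\ r(H)\le K}A_{lc}(H)\Big|\le C\Lambda\sum_{H\subseteq\cG,\ r(H)=K+1}\omega(H).
\end{equation}
\end{theorem}

\begin{proof}[Proof for percolation]
Let $F$ be the indicator that the marks are connected, and put $d=F_{lc}$. This is the signed domination of reliability theory \cite{SP}. Applying (\ref{lc}) to the graph of open bonds and averaging gives $A_{lc}(H)=t^{|H|}d(H)$. If $H$ is not essential, then $F$ vanishes on all its subgraphs or ignores one of its edges, so $d(H)=0$. In all cases $|d(H)|\le 8^{r(H)}$.

Fix the open bonds. If the marks are not connected, all terms vanish. Otherwise let $U$ be the union of the marks and the open self-avoiding paths between them. It contains every open essential diagram. If $r(U)\le K$, the sum of $d(H)$ over open $H$ of order at most $K$ equals $F$.

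Suppose $r(U)>K$, and let $H\subsetneq U$ be essential. An edge of $U\setminus H$ lies on a self-avoiding path between marks. A piece of this path joins two distinct vertices of $H$ and otherwise avoids $H$. Adding that piece keeps the diagram essential and raises its order by one. Hence every open essential $H$ of order at most $K$ lies in an open essential $H'$ of order $K+1$. At least one such $H$ exists, namely a minimal tree joining the marks. Each $H'$ contains at most $8^{K+1}$ fat diagrams, since these are unions of its lines. The truncation error for $F$ is thus at most $C$ times the number of open essential $H'$. Averaging gives (\ref{env}).
\end{proof}

\begin{proof}[Proof for the Ising model]
\emph{Step 1: polymers.} A polymer $\gamma$ is a connected subgraph with at least one edge and all degrees even. Its activity is $t^{|\gamma|}$. Let $\Xi_W$ be the partition function of vertex-disjoint polymers avoiding the vertex set $W$. The high-temperature expansion gives
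\begin{equation}
A(\cG)=\sum_{R}t^{|R|}f_R,\qquad f_R=\prod_a\frac{\Xi_{V(R_a)}}{\Xi_\emptyset}.
\end{equation}
Here $R=(R_a)$ and $|R|=\sum_a|R_a|$, and $R_a$ is the part of the high-temperature graph of replica $a$ connected to its marks.

Let $f_R(\cP)$ be the same ratio when only the polymers in the set $\cP$ are allowed. For $\cS$ disjoint from $\cP$, put
\[
\Delta_\cS f_R(\cP)=\sum_{\cS'\subseteq\cS}(-1)^{|\cS\setminus\cS'|}f_R(\cP\cup\cS').
\]
The derivative of $\Xi_W$ with respect to the activity of $\gamma$ is $0$ or $\Xi_{W\cup V(\gamma)}$. A $k$-th derivative of $f_R$ is therefore a signed sum of a bounded number of products of ratios $\Xi_W/\Xi_\emptyset$. These ratios lie in $[0,1]$ for all non-negative activities. Integrating over the activities in $\cS$ gives
\begin{equation}\label{mixed}
|\Delta_\cS f_R(\cP)|\le C_{|\cS|,n}\prod_{\gamma\in\cS}t^{|\gamma|}\qquad\text{for every }\cP .
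\end{equation}

\emph{Step 2: a Taylor formula.} We use a telescoping procedure in the spirit of \cite{Weitz}. Fix $R$ and an ordering of the polymers. Start with $\cS=\emptyset$ and with $\cP$ the set of all polymers. Let $U$ be the union of the $R_a$ and the members of $\cS$. Take the first $\gamma\in\cP$ that touches $U$ and split the current term:
\begin{equation}
\Delta_\cS f_R(\cP)=\Delta_\cS f_R(\cP\setminus\gamma)+\Delta_{\cS\cup\gamma}f_R(\cP\setminus\gamma).
\end{equation}
Repeat on both branches. The order $r(U)$ never decreases. Stop a branch as \emph{unfinished} as soon as $r(U)>K$. Otherwise stop it as \emph{finished} when no member of $\cP$ touches $U$. A diagram of order $K$ contains at most $2^K$ polymers, so always $|\cS|\le 2^K+1$.

On a finished branch $\cP$ factors out of the ratios, and the term is $\Delta_\cS f_R(\emptyset)$. Every $\cS$ for which $U$ is a fat diagram of order at most $K$ occurs exactly once. The total of the finished terms with $U=H$, including the factors $t^{|R|}$, therefore depends only on $H$. When $K$ is large enough for the given graph, all branches finish. Comparison with (\ref{lc}) shows that this total is $A_{lc}(H)$.

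Only boundedly many pairs $(R,\cS)$ have $U=H$. For each pair, the lines covered an odd number of times form a set $\eta$ with even degree at all unmarked vertices, and the other lines are covered at least twice. So (\ref{mixed}) gives $|A_{lc}(H)|\le C\omega(H)$.

\emph{Step 3: unfinished branches.} Suppose first that the order exceeds $K$ when a polymer $\gamma$ is added to $U$. Then $\gamma$ has an edge outside $U$ with an endpoint in $U$. Follow an Euler tour of $\gamma$ starting there. Each step raises the order of the union by zero or one. Cut the tour when the order reaches $K+1$, and call the union at that moment $H$.

The last step ends at an old vertex. Hence $H$ is a fat diagram, and the traversed piece of the tour begins and ends at nodes of $H$. Given $H$, there are boundedly many choices for this piece, for $R$ and for the earlier polymers. Their joint weight is at most $\omega(H)$, since only the two ends of the piece can be unmarked vertices of odd degree. The rest of the tour is a non-backtracking walk from a given vertex. Such walks have total weight at most $C/\tau$.

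Suppose instead that the union of the $R_a$ already has order above $K$. By Euler's theorem the $R_a$ split into at most $n$ trails that begin and end at marks. Follow them in turn, starting from the marks alone, whose order is less than $n$. Cut as before. The untraversed trails have total weight at most $(C/\tau)^n$. Together with (\ref{mixed}), the two cases prove (\ref{env}).
\end{proof}

\subsection{The expansion on the $M$-lattice}

A \emph{projection} of $H$ is a homomorphism $\pi:H\to\bbG$ with $\pi(u_i)=x_i$ that is injective on the neighbors of each vertex. Let $n_x$ and $n_e$ be the numbers of vertices above the site $x$ and of edges above the bond $e$. Put
\begin{equation}\label{w}
w(z)=\frac{\prod_x\prod_{j<n_x}(1-jz)}{\prod_e\prod_{j<n_e}(1-jz)}=\sum_{j\ge0}w_jz^j,
\qquad Q=\sum_x\binom{n_x}{2}.
\end{equation}
Let $W_M=w(1/M)$ if all $n_x\le M$, and $W_M=0$ otherwise. Define $\kappa_b(z)$ by
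\begin{equation}\label{kappa}
\prod_{j<m}(1-jz)^{-1}=\sum_{\text{partitions of }\{1,\dots,m\}}\ \prod_{\text{blocks }I}\kappa_{|I|}(z).
\end{equation}
For example, $\kappa_1=1$, $\kappa_2=z/(1-z)$ and $\kappa_3=4z^2/[(1-z)(1-2z)]$.

\begin{theorem}\label{T2}
For any observable, any finite $\bbG$ and any $M$,
\begin{equation}\label{exact}
\bar A=\sum_{(H,\pi)}M^{-r(H)}\,W_M\,A_{lc}(H),
\end{equation}
where the sum is over isomorphism classes. The formal coefficient of $M^{-r}$,
\begin{equation}\label{ar}
a_r=\sum_{(H,\pi):\ r(H)\le r}w_{r-r(H)}\,A_{lc}(H),
\end{equation}
is generated by the following rules.
\begin{itemize}
\item Choose a topology $\Gamma$ and divide by its symmetry factor $S(\Gamma)$. Assign a non-backtracking walk to each line, with distinct directions at each node. Multiply by $M^{-r(H)}A_{lc}(H)$.
\item \emph{Site contacts.} Choose disjoint blocks of vertices, each block lying above one site. A block of size $b\ge2$ gives $(-1)^{b-1}(b-1)!\,M^{1-b}$.
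\item \emph{Bond contacts.} Choose disjoint blocks of edges, each block lying above one bond. A block of size $b\ge2$ gives $\kappa_b(1/M)=O(M^{1-b})$.
\end{itemize}
Only finitely many types of diagram occur at each order.
\end{theorem}

\begin{proof}
The count is the classical one \cite{Nica,LP}. There are $\prod_x(M)_{n_x}$ ways to place the vertices of $H$ injectively on the layers. The edges above $e$ are disjoint, so they are all present with probability $1/(M)_{n_e}$. The pair $(H,\pi)$ has no non-trivial automorphism, because every component is marked and $\pi$ is locally injective. Averaging (\ref{lc}) now gives (\ref{exact}).

For the same reason the automorphisms of $\Gamma$ act freely on the assignments of walks, which gives $1/S(\Gamma)$. The site rule is the identity $\prod_{j<m}(1-jz)=\sum_{\rho\in S_m}(-z)^{m-\#\text{cycles}(\rho)}$. The bond rule is (\ref{kappa}). The order of $\kappa_b$ is proved in Appendix \ref{app:w}.
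\end{proof}

The rules of \cite{Altieri} retain the first item only. To turn (\ref{ar}) into an approximation we need two estimates, proved in Appendices \ref{app:w} and \ref{app:sum}.

\begin{lemma}\label{L1}
For all $M$ and all $(H,\pi)$ of order $r$,
\[
0\le W_M\le e^r,\qquad |w_j|\le e\,(2cQ)^j,\qquad \Big|W_M-\sum_{j\le J}w_jM^{-j}\Big|\le C\,(Q/M)^{J+1}.
\]
\end{lemma}

From now on $\bbG=\mathbb Z^D$, with $D\ge2$ and $c=2D$. The sizes of the tadpole and of the bubble are
\begin{equation}
T=\begin{cases}\log(2/\tau)&D=2,\\ 1&D\ge3,\end{cases}\qquad
B=\begin{cases}\tau^{(D-4)/2}&D=2,3,\\ \log(2/\tau)&D=4,\\ 1&D\ge5.\end{cases}
\end{equation}
The Ginzburg parameters of the two models are $g_I=T/(M\tau)$ and $g_P=B/(M\tau)$.

\begin{lemma}\label{L2}
Let $Z_{r,j}=\sum_{(H,\pi):\,r(H)=r}\omega(H)Q^j$. Then
\[
\sum_{x_2,\dots,x_n}Z_{r,j}\le C\tau^{3-2n}(B/\tau)^{r+j-n+1}\quad\text{(percolation)},\qquad
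Z_{r,j}\le C\tau^{-1}(T/\tau)^{r+j}\quad\text{(Ising)}.
\]
\end{lemma}

\begin{theorem}\label{T3}
On $\mathbb Z^D$ the sums (\ref{ar}) converge absolutely for both models. For all $M\ge1$, $0<\tau<1$ and $K\ge n$,
\begin{align}
\sum_{x_2,\dots,x_n}\Big|\bar A-\sum_{r\le K}M^{-r}a_r\Big|&\le C\,M^{1-n}\tau^{3-2n}\,g_P^{\,K-n+2}&&\text{(percolation)},\label{errP}\\
\sup_{x_1,\dots,x_n}\Big|\bar A-\sum_{r\le K}M^{-r}a_r\Big|&\le C\,\tau^{-n-1}\,g_I^{\,K+1}&&\text{(Ising)}.\label{errI}
\end{align}
\end{theorem}

\begin{proof}
Apply Theorem \ref{T1} to the part of $\bbG_M$ above a finite box, and average as in (\ref{exact}). In a term of order $r\le K$, replace $W_M$ by its Taylor polynomial of degree $K-r$. By Lemma \ref{L1} the total error is at most
\[
C\Lambda M^{-K-1}\sum_{r\le K+1}Z_{r,K+1-r}.
\]
Lemma \ref{L2} bounds this uniformly in the box. It also gives the absolute convergence of (\ref{ar}), so we may let the box grow to $\mathbb Z^D$.
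\end{proof}

The series is thus asymptotic at every fixed $\tau>0$. In (\ref{errP}), $M^{1-n}\tau^{3-2n}$ is the size of the Bethe term and the exponent of $g_P$ is the first omitted number of loops. In (\ref{errI}) the prefactor does not depend on $K$. Any power of $1/M$ can therefore be reached uniformly for $\tau\ge M^{-1+\epsilon}$.

\subsection{Critical behavior: percolation}

Define the correlation length by $\xi^{-2}=(c-2)\tau$. By Appendix \ref{app:nbw}, the propagator with prescribed first and last directions satisfies
\begin{equation}\label{cont}
\hat G_{\mu\nu}(q/\xi)=\frac{1+O\big(\sqrt\tau\,(1+|q|)\big)}{c(c-1)\,\tau\,(1+q^2)} .
\end{equation}
For percolation put
\begin{equation}
P_n(q)=M^{n-1}\sum_{x_2,\dots,x_n}e^{i\sum_jq_j\cdot x_j/\xi}\,\bar A(0,x_2,\dots,x_n),
\qquad u=\frac{(c-2)^{2+D/2}}{c(c-1)}\,\frac{\tau^{-(6-D)/2}}{M}.
\end{equation}
In particular, $P_2(0)$ is the mean cluster size.

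\begin{theorem}\label{T4}
Let $D=2$ or $3$, and fix $K$ and the momenta $q$. Uniformly for $\tau\le1/2$ and $u\le1$,
\begin{equation}\label{percres}
P_n(q)=\frac{c(c-2)^{n-2}}{(c-1)^{n-1}}\,\tau^{3-2n}\Big[\sum_{L\le K}u^L\sum_{\Gamma}\frac{d(\Gamma)}{S(\Gamma)}I_\Gamma(q)+O(u^{K+1}+\tau^\delta)\Big].
\end{equation}
Here $\Gamma$ runs over essential cubic graphs with $L$ loops and $n$ labelled legs. The Feynman integral $I_\Gamma$ is taken over $\mathbb R^D$, with propagator $1/(1+q^2)$ on every line and leg, and it converges.
\end{theorem}

\begin{proof}
Since $u$ is proportional to $g_P$, Eq.~(\ref{errP}) reduces the claim to the asymptotics of $a_{L+n-1}$. Appendix \ref{app:sum} bounds each term of this coefficient by a cubic graph. That graph contains a line of zero length if the term has $w_j$ with $j\ge1$, a node of degree above three, or a mark that is not alone on a leaf. In the bound, such a line contributes $1$ in place of $\tau^{-1}$ or $B^{1/2}$. These terms are therefore smaller by a factor $O(\tau^{1/4})$. So is the diagram with a single vertex.

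The remaining terms are cubic and have $A_{lc}=d(\Gamma)t^{|H|}$. The exponents used in Appendix \ref{app:sum} are $2$ and $\infty$, both larger than $D/2$. The continuum limit of Appendix \ref{app:nbw} therefore applies. There are $n$ leaves with direction factor $c$ and $2L+n-2$ vertices with factor $(c)_3$. There are $3L+2n-3$ lines with factor $1/[c(c-1)\tau]$ and $L$ integrations with factor $\xi^{-D}$. The product gives (\ref{percres}).
\end{proof}

This proves the rules of \cite{Altieri} at all orders for this model. Take $M\to\infty$ at fixed $u$, so that $\tau\propto M^{-2/(6-D)}$. Then every limit point of the rescaled connectivities has the cubic Feynman series as its asymptotic expansion for small $u$. For the mean cluster size the bracket in (\ref{percres}) begins as $1-u/(8\pi)$ in $D=2$ and as $1-u/(16\pi)$ in $D=3$. So $M^{-2/(6-D)}$ is exactly the scale at which the Bethe approximation starts to fail.

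\subsection{Critical behavior: the Ising model}

Let $D=2$, so that $c=4$ and $\xi^{-2}=2\tau$. For smooth compactly supported $f$ define
\begin{equation}
\varphi(f)=\Big(\frac{3\tau^2}{2M}\Big)^{1/2}\sum_{x,\alpha}f(x/\xi)\,\sigma_{x,\alpha},\qquad \lambda=\frac{8}{3M\tau}.
\end{equation}
Consider the continuum field $\phi$ with free covariance $(1-\nabla^2)^{-1}$ and interaction
\[
\lambda\int\Big(\frac{1}{4!}:\!\phi^4\!:+\frac{y}{16\pi}:\!\phi^2\!:\Big)d^2x .
\]
Let $\sum_k\lambda^k\Phi_k(y)$ be the perturbation series of $\prod_a\langle\prod_{i:a_i=a}\phi(f_i)\rangle$ in this theory.

\begin{theorem}\label{T5}
There is an absolute constant $b$ with the following property. Fix $K$, $\epsilon>0$ and the functions $f_i$. Uniformly for $M^{-1+\epsilon}\le\tau\le1/2$,
\begin{equation}\label{isingres}
\Big\langle\prod_a\Big\langle\prod_{i:a_i=a}\varphi(f_i)\Big\rangle\Big\rangle_{rew}
=\sum_{k\le K}\lambda^k\,\Phi_k\Big(\log\frac1\tau+b\Big)+O\big(g_I^{K+1}+\tau^\delta\big).
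\end{equation}
The implicit constant may depend on $\epsilon$ and the $f_i$, but $\delta$ does not.
\end{theorem}

For $\tau=M^{-1+\epsilon}$ with $\epsilon$ small, the term $\tau^\delta$ is negligible. Each order of $\phi^4_2$ theory is then visible in the actual quenched correlations.

\begin{proof}
\emph{Step 1: long and short lines.} The observable $A(H)$ is a rational function of the variables $t_\ell=t^{|\ell|}$, one for each line. Its denominator is at least $1$ for $t_\ell\in[0,1]$. In each variable, split $A$ into its value at zero, its linear term, and a remainder $O(t_\ell^2)$. The line-connected observable discards the values at zero. So $A_{lc}$ is a sum over ways of declaring each line \emph{long} (linear term) or \emph{short} (remainder).

The coefficient of the product of the long variables is obtained as follows. Give each long line a replica index in $\{1,\dots,N\}$. Each component $X$ of $H$ minus its long lines contributes
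\begin{equation}\label{tensor}
\prod_a\Big\langle\prod_{\text{legs of $X$ with index }a}\sigma\Big\rangle_X ,
\end{equation}
where the legs are the marks and the ends of long lines. Sum over the indices and set $N=0$.

To justify this, let $Z$ be the high-temperature partition function of $H$, and let $Z_0$ be its value without the long lines. For large integer $N$, the function $Z^NA$ is a product of $N$ high-temperature sums, each affine in every $t_\ell$. The index sum is thus the required coefficient of $(Z/Z_0)^NA$. Both expressions are polynomials in $N$, so they agree at $N=0$. The same formula gives zero for a component of $H$ without marks.

\emph{Step 2: clusters.} Insert the contacts of Theorem \ref{T2}. Represent a contact block of size $m$ by $m-1$ \emph{links} between vertices with the same projection. For a bond block, use the endpoints above one end of the bond. Cut the lines at all contact vertices and at both ends of all contact edges. A \emph{cluster} is a maximal set of nodes and cut points joined by links, contact edges and pieces of short lines. The remaining pieces of long lines join the clusters, and each carries a propagator $G_{\mu\nu}$.

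Short lines have weight $O(t^{2|\ell|})$, and $(c-1)t^2\le1/3$. Each type of cluster is therefore a translation-invariant vertex that decays exponentially in its size and depends smoothly on $t$, up to $\tau=0$. Every gluing of clusters by propagators gives a projected diagram with contacts. Gluings in which $H$ has an unmarked component have weight zero. Hence $a_r$ is an ordinary Feynman sum over these vertices, with the usual symmetry factors.

Let $n_Y$ be the number of marks in the cluster $Y$, and set
\begin{equation}
s_Y=\tfrac12\sum_{v\in Y}(\deg^+v-2)+e_Y .
\end{equation}
Here $\deg^+$ counts edges, links and marks, and $e_Y$ is the order in $1/M$ taken from the bond contacts beyond their leading terms. By (\ref{tensor}), a cluster with non-zero weight has an even number of legs, and all its vertices have $\deg^+\ge2$. So $s_Y$ is a non-negative integer, and $s_Y\ge1$ if $n_Y=0$. Summing the degrees shows that the term has order $M^{-n/2-k}$, with $k=\sum_Ys_Y$.

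\emph{Step 3: power counting.} Absorb into each cluster the propagators that return to it. Each costs at most $CT$. In each component of the remaining graph, apply (\ref{holder}) with a uniformly random spanning tree. Every line belongs to some spanning tree, so all exponents exceed $1$. By (\ref{norms}), a component with $V$ clusters is $O(T^C\tau^{1-V})$ at fixed external momenta. Integration against the test functions gives a further factor $O(\xi^2)$ per component. Including the normalization of $\varphi$, the contribution of the graph to (\ref{isingres}) is
\begin{equation}
O\Big(\lambda^k\,T^C\prod_Y\tau^{\,s_Y+n_Y-1}\Big).
\end{equation}
Up to $O(\lambda^k\tau^\delta)$, only clusters with $s_Y+n_Y=1$ remain. These are marked leaves, unmarked tree clusters with four legs, and unmarked one-loop clusters with two legs.

\emph{Step 4: the quartic vertex.} We sum the four-leg clusters over shapes and directions at $\tau=0$, keeping $c$ general. Label the legs $1,\dots,4$ and write $\delta_{ij}$ for $\delta_{a_ia_j}$. Put $\Sigma=\delta_{12}\delta_{34}+\delta_{13}\delta_{24}+\delta_{14}\delta_{23}$, and let $\Theta$ indicate that all four indices agree. There are four cases.
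\begin{itemize}
\item[(a)] A node of degree four has $(c)_4$ choices of directions and tensor $\Sigma-2\Theta$.
\item[(b)] Two cubic nodes are joined by a short line of length $m$, with legs $1,2$ at one end. There are $c(c-1)^{m-1}[(c-1)(c-2)]^2$ projections. The remainder of (\ref{tensor}) is $t^{2m}(\delta_{13}\delta_{24}+\delta_{14}\delta_{23}-2\Theta)$. Summing over $m\ge1$ and over the three channels gives $(c)_3(2\Sigma-6\Theta)$.
\item[(c)] A site contact between two long lines gives $-c^2(c-1)^2\Sigma$.
\item[(d)] A bond contact has $c$ directions for the bond, two relative orientations, $(c-1)^4$ directions for the legs and weight $t^2$. It gives $2c(c-1)^2\Sigma$.
\end{itemize}
The coefficient of $\Sigma$ is $c(c-1)^2(c-2)$ in (a)+(b), and exactly the opposite in (c)+(d). The total vertex is therefore
\begin{equation}\label{vertex}
-\,2c^2(c-1)(c-2)\,\Theta/M .
\end{equation}

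\emph{Step 5: the continuum limit.} Replace the propagators and clusters by their continuum values, as in Appendix \ref{app:nbw}. In units where the propagator is $1/(1+q^2)$, each marked leaf has factor one. The vertex (\ref{vertex}) becomes $-\lambda\Theta$, with
\begin{equation}\label{lambda}
\lambda=\frac{2(c-2)}{(c-1)\,M\tau^2\xi^D}.
\end{equation}
For $D=2$ this is $8/(3M\tau)$.

Two-leg vertices come from the one-loop clusters and from quartic clusters with a returning propagator. By (\ref{self}) and exponential decay, their sum is $-\frac{\lambda}{8\pi}[\log(1/\tau)+b+O(\tau^\delta)]\,\delta_{12}$, where $b$ is given by a convergent sum over clusters. No other returning propagators remain, which corresponds to Wick ordering. Both vertices conserve the replica index. We conclude that $a_{n/2+k}$ contributes
\begin{equation}\label{coef}
\lambda^k\big[\Phi_k(\log(1/\tau)+b)+O(\tau^\delta)\big]=O(g_I^k)
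\end{equation}
to the left side of (\ref{isingres}).

Finally, apply (\ref{errI}) at a large order $K'$. After normalization and summation over positions, its error is $O(M^{n/2}\tau^{-n-1}g_I^{K'+1})$. Since $\tau^{-1}\le M$ and $g_I=O(M^{-\epsilon/2})$, this is $O(g_I^{K+1})$ for $K'$ large enough. The terms with $k>K$ are bounded by (\ref{coef}).
\end{proof}

\subsection{Spurious disorder and the contact vertices}

The rewiring is a form of quenched disorder. Reference \cite{Altieri} argues on physical grounds that it does not affect the leading singularities. Theorem \ref{T5} proves this in its range. The series for two replicas is the square of the series for one. Hence the variance of $\langle\prod_i\varphi(f_i)\rangle$ over rewirings is $O(g_I^{K+1}+\tau^\delta)$ for every $K$.

The mechanism is the cancellation in Step 4, which holds in every dimension. If the contact vertices are omitted, the quartic vertex becomes
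\begin{equation}
-\lambda\Big(\Theta-\frac{c-1}{2c}\,\Sigma\Big).
\end{equation}
This is the replica vertex of $\phi^4$ theory with a random mass, whose variance is of the same order as $\lambda$. Contracting indices at $N=0$ shows that the tadpole would be multiplied by $1/c$. The bubble in the connected four-point function would be multiplied by $-(c-2)/c$, and so would have the wrong sign.

The need for multiple-occupancy terms was first noticed, at one loop, in \cite{Ising}. The coupling in Eq.~(5) of that work carries the direction factor $(c)_4$, which is case (a) alone. Equation (\ref{vertex}) replaces it by $c\,(c)_3$, which is four times larger in $D=2$.

The complete factor can be checked independently. Setting $D=0$ formally in (\ref{lambda}) gives the weight $\exp[-(c-1)(c-2)Mm^4/(12c^2)]$ for the magnetization per spin $m$. This is the critical law proved for random $c$-regular graphs with $M$ vertices \cite{Sly}.

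\section{Conclusions}\label{sec:concl}

The fat-diagram rules become exact at all orders once site and bond contacts are added. For percolation and the Ising model in every $D\ge2$, the completed series approximates the quenched correlations with the errors (\ref{errP}) and (\ref{errI}). For percolation in $D=2,3$ the contacts are subleading. For the Ising model in $D=2$ they enter the leading singularity of every order and make it that of the pure theory.

The results have clear limits. The error bounds concern these two models on the high-temperature side of the Bethe point. For the Ising model, and for percolation in $D\ge4$, the shift of the critical point is larger than the critical window, and our bounds stop before that window. Reaching it would require a resummation of the mass shift. We make no claim about the critical exponents at finite $M$.

\appendix

\section{Non-backtracking walks and momentum integrals}\label{app:nbw}

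Let $G_{\mu\nu}(x)$ be the sum of $t^{\text{length}}$ over non-backtracking walks from $0$ to $x$ with first direction $\mu$ and last direction $\nu$. Put $G=\delta_{x,0}+\sum_{\mu\nu}G_{\mu\nu}$ and $k_{-\mu}=-k_\mu$. Then \cite{Altieri,FH}
\begin{equation}\label{G}
\hat G_{\mu\nu}(k)=\frac{t^2(e^{ik_\mu}-t)(e^{ik_\nu}-t)}{(1-t^2)E(k)}+\frac{te^{ik_\mu}\delta_{\mu\nu}-t^2\delta_{\mu,-\nu}}{1-t^2},
\qquad E(k)=(1-t)\tau+2t\sum_{i=1}^D(1-\cos k_i).
\end{equation}
This can be checked in the recursion $\hat G_{\mu\nu}=te^{ik_\mu}(\delta_{\mu\nu}+\sum_{\mu'\ne-\mu}\hat G_{\mu'\nu})$. Expanding at small $k$ gives (\ref{cont}). On the whole Brillouin zone, $\hat G$ and $\hat G_{\mu\nu}$ are bounded by $C/(\tau+k^2)$. Hence both satisfy
\begin{equation}\label{norms}
\|\hat G\|_1\le CT,\qquad \|\hat G\|_2^2\le CB,\qquad \|\hat G\|_p\le C_p\,\tau^{-1+D/(2p)}\quad(D/2<p\le\infty).
\end{equation}

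In $D=2$ we also need
\begin{equation}\label{self}
G_{\mu\nu}(x)=\frac{1}{24\pi}\log\frac1\tau+h_{\mu\nu}(x)+O\big((1+|x|)\sqrt\tau\big),\qquad |h_{\mu\nu}(x)|\le C(1+|x|),
\end{equation}
with $h$ independent of $\tau$. To see this, invert (\ref{G}) and subtract from the numerator over $E(k)$, including the factor $e^{-ik\cdot x}$, its value at $k=0$. That value gives the logarithm and a constant. The difference is $O((1+|x|)|k|)$. Its integral against $1/E$ converges at $\tau=0$ and changes by $O((1+|x|)\sqrt\tau)$ for $\tau>0$.

\emph{A bound on Feynman integrals.} Take a connected graph with $L$ loops and fixed external momenta. Choose a random spanning tree, and let $1/p_\ell$ be the probability that the line $\ell$ is not in it. Then $\sum_\ell1/p_\ell=L$, and for any functions $F_\ell$,
\begin{equation}\label{holder}
\int\prod_\ell|F_\ell(k_\ell)|\le\prod_\ell\|F_\ell\|_{p_\ell},
\end{equation}
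where the integral is over loop momenta. Indeed, normalize the norms to one. The integrand is then at most the geometric mean, over trees, of $\prod_{\ell\notin\text{tree}}|F_\ell|^{p_\ell}$. Each such product integrates to one, because the lines outside a spanning tree carry independent loop momenta. H\"older's inequality gives (\ref{holder}), both on the Brillouin zone and on $\mathbb R^D$.

\emph{The continuum limit.} Suppose that the graph has $I$ lines and that all $p_\ell>D/2$. Its natural size is $\tau^{-I+DL/2}$. Consider the region where some line has $|k_\ell|>\xi^{-1/2}$. Restricting that line in (\ref{holder}) shows that this region contributes $O(\tau^\delta)$ times the natural size, on the lattice and in the continuum.

Elsewhere, for small $\tau$, momentum conservation modulo $2\pi$ is ordinary conservation, and (\ref{cont}) has relative error $O(\tau^{1/4})$. Exponentially decaying vertices differ by the same order from their values at $k=0$ and $\tau=0$. The lattice integral thus equals the continuum one, up to $O(\tau^\delta)$ times the natural size. Factors of $T$ are absorbed by decreasing $\delta$. Smooth test functions are handled in the same way, by Poisson summation and the rapid decay of their Fourier transforms.

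\section{The exact weights}\label{app:w}

\emph{Proof of Lemma \ref{L1}.} Assume that all $n_x\le M$, since otherwise $W_M=0$. Let $\theta(m)=-m^{-1}\sum_{j<m}\log(1-j/M)$. This is non-negative and increasing, and $\theta(M)=M^{-1}\log(M^M/M!)\le1$. Since $n_e\le n_x$ at both ends of $e$,
\begin{equation}
\log W_M=\sum_en_e\theta(n_e)-\sum_xn_x\theta(n_x)\le\sum_{v\in H}\Big(\frac{\deg v}{2}-1\Big)\theta(n_{\pi(v)})\le r .
\end{equation}
For the last step, the brackets sum to $r-n$, and only marked vertices can make a bracket negative, each by at most one.

If $Q=0$ then $w=1$. Otherwise $\sum_e\binom{n_e}{2}\le cQ/2$, and every $j$ in (\ref{w}) is at most $Q$. Hence $|w(z)|\le e$ for $|z|\le1/(2cQ)$. Cauchy's estimate bounds $w_j$, and it bounds the Taylor remainder when $M\ge4cQ$. When $M<4cQ$, the weight $W_M$ and each term $w_jM^{-j}$ with $j\le J$ are separately $O((Q/M)^{J+1})$. \qed

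\emph{The order of $\kappa_b$.} The coefficient of $z^k$ in $-\sum_{j<m}\log(1-jz)$ is a polynomial in $m$ of degree $k+1$ that vanishes at $m=0,1$. By Newton's formula this sum equals $\sum_{s\ge2}\binom ms\vartheta_s$, with $\vartheta_s=O(z^{s-1})$. The left side of (\ref{kappa}) is therefore
\[
\prod_{J\subseteq\{1,\dots,m\},\ |J|\ge2}\big[1+(e^{\vartheta_{|J|}}-1)\big].
\]
Expand the product and group the chosen subsets into connected components. This expresses $\kappa_b$ as a sum over connected hypergraphs on $b$ points. Each has $\sum(|J|-1)\ge b-1$, so $\kappa_b=O(z^{b-1})$.

\section{Sums over projections}\label{app:sum}

We prove Lemma \ref{L2}. The factor $Q^j$ counts the choices of $j$ pairs of distinct vertices with equal projections. Make these vertices nodes, and join each pair by a link with propagator $\delta_{x,0}\le G(x)$. The new graph $H^+$ has order $r+j$ and one of finitely many topologies. Dropping the constraints on directions gives an upper bound.

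\emph{Percolation.} The diagram with a single vertex is trivial. For any other diagram, move each mark to a new leaf attached by a link, unless it is already alone on a leaf of $H^+$. Split the vertices of degree above three by further links. The result is a cubic graph with $n$ legs, $L=r+j-n+1$ loops and $3L+2n-3$ lines. No line joins a vertex to itself, because $H$ is essential and none of these operations creates such a line.

Any $v$ vertices of this graph span at most $2(v-1)$ lines. For $v\ge3$ this follows from $\lfloor3v/2\rfloor\le2v-2$. For $v=2$, a triple line would form a component without marks. By Nash-Williams' theorem \cite{NW}, a multigraph satisfying this inequality for all vertex sets is a union of two forests. Extend the forests to spanning trees, and choose each tree with probability $1/2$ in (\ref{holder}). Exactly $2L$ lines have $p_\ell=2$, and the others have $p_\ell=\infty$. At zero external momenta the graph is therefore at most
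\[
\|\hat G\|_2^{2L}\,\|\hat G\|_\infty^{L+2n-3}\le C\tau^{3-2n}(B/\tau)^L .
\]

\emph{Ising model.} Fix $\eta$ in the definition of $\omega$. Call the pieces of its lines long and the pieces of the other lines short. A long piece has a propagator with sum at most $C/\tau$ and supremum at most $CT$. A short piece has sum at most $C$.

Group the nodes of $H^+$ into clusters joined by short pieces and links. For a cluster without marks, $\sum_v(\deg v-2)$ is positive. It has the same parity as the number of vertices of the cluster that are odd in $\eta$. It is therefore at least $2$, except for at most two clusters. The sum of $\deg v-2$ over all nodes is $2(r+j-n)$, and the marked clusters contribute at least $-2n$. So there are at most $r+j+1$ unmarked clusters.

Identify all marked vertices, whose positions are fixed, to a single root. Choose a spanning tree with as few long pieces as possible. It has one long piece for each unmarked cluster, and at most $r+j$ pieces or links lie outside it. Bound the latter by their suprema and sum over the tree from its leaves. The result is at most $C\tau^{-(r+j+1)}T^{r+j}$. \qed

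\end{document}
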